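# A short proof that the Frank number is at most seven, and the optimal bound three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hörsch and Szigeti proved that every 3-edge-connected graph has seven orientations such that each edge can be deleted from one of them without destroying strong connectivity. We give a one-page proof that uses only Robbins' theorem and Menger's theorem for two paths. We then refine the construction to show that three orientations suffice. This bound is optimal and was conjectured by Hörsch and Szigeti.

## 1. Introduction

Graphs are finite and may have parallel edges. Loops play no role and are discarded. An edge $e$ is *deletable* in an orientation $D$ if $D-e$ is strongly connected. The *Frank number* $f(G)$ of a 3-edge-connected graph $G$ is the least number of orientations such that every edge is deletable in at least one of them. The main theorem of Hörsch and Szigeti [6] is the following.

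**Theorem A.** *Every 3-edge-connected graph $G$ satisfies $f(G)\le 7$.*

### Previous proofs

We know of three proofs, two of which give smaller constants.

- Hörsch and Szigeti [6] reduce to cubic graphs and use induction over 3-edge-cuts. They also need Nash-Williams' well-balanced orientation theorem, the tree-packing theorem and Petersen's theorem.
- Barát and Blázsik [1] prove $f(G)\le5$. They invoke Jaeger's 8-flow theorem [7], build five integer flows, and check thirteen kinds of edges in two tables.
- Goedgebeur, Máčajová and Renders [5] prove $f(G)\le4$, the best previous bound known to us. They use a reduction to cubic graphs, Seymour's 6-flow theorem [9] and Kőnig's edge-colouring theorem, and check a table of four flows against ten kinds of edges.

### What is new

**Section 2 is a complete proof of Theorem A.** It needs no reduction to cubic graphs, integer flows or tables, and it assumes no theorem on flows, matchings or tree packing.

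The new observation is that if three even subgraphs cover the edges, then each of the seven regions of their Venn diagram can be made deletable by a single orientation. The existence of the cover is Jaeger's theorem. We prove it in two paragraphs by Seymour's method. For a reader who takes it for granted, as [1] does, the whole proof is Step 3 below.

Sections 3 and 4 are not needed for Theorem A. They use the same decomposition to prove the conjecture made in [6].

**Theorem B.** *Every 3-edge-connected graph $G$ satisfies $f(G)\le3$.*

This is best possible, since the Petersen graph has Frank number 3 [6].

### Conventions and tools

Let $G=(V,E)$. For $\emptyset\ne X\subsetneq V$, the *cut* $\delta(X)$ is the set of edges with exactly one end in $X$. A *3-cut* is a cut with three edges. A subgraph or edge set is *even* if all its degrees are even. A single vertex counts as a connected even subgraph. Even sets are edge-disjoint unions of cycles, and they are closed under symmetric difference.

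We use two textbook facts about a connected graph without bridges:

- any two of its vertices are joined by two edge-disjoint paths (Menger; see [4]);
- it has a strongly connected orientation (Robbins [8]).

## 2. The short proof of Theorem A

Let $G=(V,E)$ be 3-edge-connected.

### Step 1. A decomposition

This step is due to Seymour [9]; see also [2] and [4, Chapter 6].

**Lemma 1.** *Every connected even subgraph $H_0$ of $G$ extends to a sequence $H_0,\dots,H_k$ of connected even subgraphs whose vertex sets partition $V$, such that each $H_i$ with $i\ge1$ is joined to $H_0\cup\dots\cup H_{i-1}$ by two distinct edges $e_i,e_i'$.*

*Proof.* Suppose the set $R$ of vertices not yet covered is nonempty. Choose a minimal nonempty $W\subseteq R$ with at most one edge to $R\setminus W$; the set $R$ itself is a candidate. Then $G[W]$ is connected and bridgeless. Otherwise $W$ splits into two parts with at most one edge between them, and a part with no edge to $R\setminus W$ contradicts minimality.

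Since $|\delta(W)|\ge3$, two edges join $W$ to covered vertices. Let $u,v$ be their ends in $W$. As the next subgraph take the union of two edge-disjoint $u$–$v$ paths in $G[W]$, or the single vertex $u$ if $u=v$. ∎

### Step 2. Three even sets cover the edges

Apply Lemma 1 with $H_0$ a single vertex, and let $C_1=\bigcup_i E(H_i)$. This set is even. The sets
$$A=C_1\cup\{e_1,\dots,e_k\},\qquad B=C_1\cup\{e'_1,\dots,e'_k\}$$
form connected spanning subgraphs, and $A\cap B=C_1$.

For each edge outside $A$, choose a cycle through it whose other edges lie in $A$. The symmetric difference of these cycles is an even set $C_2\supseteq E\setminus A$. Likewise there is an even set $C_3\supseteq E\setminus B$. Hence $C_1\cup C_2\cup C_3=E$.

### Step 3. One orientation for each of seven colours

Colour each edge by the nonzero vector of $\mathbb F_2^3$ that records which of $C_1,C_2,C_3$ contain it. Let $F$ be the set of edges of one colour $x$. It suffices to find an orientation in which every edge of $F$ is deletable.

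The graph $G-F$ is bridgeless. Indeed, given an edge of colour $y\ne x$, choose $\lambda\in\mathbb F_2^3$ with $\lambda\cdot x=0$ and $\lambda\cdot y=1$. The symmetric difference of the sets $C_j$ with $\lambda_j=1$ is an even set that contains this edge and avoids $F$.

Give each component of $G-F$ a strongly connected orientation. Since $x\ne0$, some $C_j$ contains $F$. Decompose $C_j$ into cycles, direct each cycle, and give the edges of $F$ these directions.

Consider any cut $\delta(X)$. If it contains an edge outside $F$, it splits a component of $G-F$, so an arc outside $F$ leaves $X$. Otherwise $\delta(X)\subseteq F\subseteq C_j$, so exactly half of its edges leave $X$. As $|\delta(X)|\ge3$, at least two do. In both cases an arc still leaves $X$ after any one edge of $F$ is deleted. This proves Theorem A. ∎

## 3. Three orientations from a good pair of flows

We turn to Theorem B. Give each edge a reference direction. A *flow* is a function $E\to\mathbb Z$ whose inflow equals its outflow at every vertex, and hence across every cut. We change reference directions freely, negating the corresponding values.

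A *unit flow on* $S$ is a flow with values $\pm1$ on $S$ and $0$ elsewhere. Every even set carries a unit flow. The edges on which a flow is odd form an even set. All congruences $\equiv$ are modulo 3.

For a nowhere-zero flow $g$, let $D(g)$ be the orientation in which $g$ is positive. The next lemma is due to Goedgebeur, Máčajová and Renders [5, Lemma 1].

**Lemma 2.** *Let $g$ be a nowhere-zero flow on a 3-edge-connected graph. An edge with $|g|=1$ is deletable in $D(g)$. So is an edge with $|g|=2$, unless it lies in a 3-cut whose other two edges cross in the opposite direction with value 1.*

*Proof.* Suppose no arc of $D(g)-e$ leaves $X$. At least two arcs enter $X$. By conservation, $e$ leaves $X$ and its value is the sum of their positive values. ∎

A *pair* $(b,c)$ consists of two flows such that, on every edge,
$$|b|\le2,\qquad |c|\le1,\qquad (b,c)\ne(0,0). \tag{1}$$
An edge is *heavy* if its value is $(\pm2,0)$.

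Suppose a 3-cut contains a heavy edge. Direct this edge so that its value is $(2,0)$, and direct the other two edges across the cut the opposite way. Their values sum to $(2,0)$, so they are one of the following:

- $(t,1)$ and $(2-t,-1)$ with $t\in\{0,1,2\}$, in which case the cut has *type $t$*;
- $(1,0)$ and $(1,0)$, in which case the cut has *type 3*.

In particular, a 3-cut contains at most one heavy edge. Replacing $(b,c)$ by $(-b,-c)$ does not change types.

A pair is *good* if for every heavy edge $e$ there is an $i\in\{1,2,3\}$ such that $e$ lies in no 3-cut of type $i$.

**Proposition 3.** *If a 3-edge-connected graph $G$ has a good pair, then $f(G)\le3$.*

*Proof.* Let $a$ be a unit flow on the edges where $b$ is odd, and let $d$ be a unit flow on the edges where $b+c$ is odd. Put
$$g_1=b+3d,\qquad g_2=b-c+3a,\qquad g_3=b+3c.$$

These flows are nowhere zero. On an edge where the last term is $\pm3$, the rest has absolute value at most 2. On an edge where the last term is 0, the value 0 would force $b=c=0$.

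Every edge that is not heavy has value $\pm1$ in one of these flows:

- in $g_1$, if $\pm(b,c)$ is $(1,1)$ or $(1,-1)$;
- in $g_2$, if $\pm(b,c)$ is $(0,1)$ or $(2,1)$;
- in $g_3$, if $\pm(b,c)$ is $(1,0)$ or $(2,-1)$.

By Lemma 2, such an edge is deletable in some $D(g_i)$.

Now let $e$ be heavy, directed so that $b(e)=2$. Then $g_i(e)=2$ for each $i$. Suppose $e$ is not deletable in $D(g_i)$. By Lemma 2, it lies in a 3-cut whose other two edges, directed the opposite way, have $g_i=1$. We show that this cut has type $i$. Recall that $b\in\{0,1,2\}$ on these two edges.

- If $i=1$, both edges have $b=1$ and $d=0$. Hence $c\ne0$, and the type is 1.
- If $i=2$, the type is not 3, because an edge of value $(1,0)$ has $g_2\in\{4,-2\}$. The edge of value $(t,1)$ gives $t-1\equiv1$, so the type is 2.
- If $i=3$, both edges have $b=1$ and $c=0$, so the type is 3.

Since the pair is good, $e$ is deletable in some $D(g_i)$. ∎

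## 4. Every 3-edge-connected graph has a good pair

Lemmas 4 and 5 are the arguments of Seymour [9] and Tutte [10], in the form we need.

**Lemma 4.** *Let $H_0$ be a connected even subgraph of a 3-edge-connected graph $(V,E)$. There are an even set $C$ and a flow $\varphi$ such that $H_0$ is a component of $(V,C)$ and $\varphi\not\equiv0$ on every edge outside $C$.*

*Proof.* Apply Lemma 1 to $H_0$, and define $C=C_1$, $A$ and $B$ as in Step 2. For each edge outside $A\cup B$, send one unit around a cycle through it whose other edges lie in $A$.

Then, for $i=k,\dots,1$, take the cycle formed by $e_i$, $e_i'$, a path in $H_i$, and a path of $A$ within $V(H_0)\cup\dots\cup V(H_{i-1})$. Add 0, 1 or 2 units around this cycle so that the values on $e_i$ and $e_i'$ are both nonzero modulo 3. Each of the two edges excludes only one choice. No previously treated edge outside $C$ is affected. ∎

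**Lemma 5.** *For every flow $\varphi$ there is a flow $b\equiv\varphi$ with $|b|\le2$. Suppose further that $r$ has degree 3 and that $\beta:\delta(r)\to\{-2,\dots,2\}$ is conserved at $r$ and congruent to $\varphi$. Then we can require $b=\beta$ on $\delta(r)$.*

*Proof.* Let $b$ be a flow with $b(e)\ne0$, and direct the edges so that $b\ge0$. By conservation, $e$ lies on a directed cycle of positive edges. To *switch at $e$* is to subtract 3 along this cycle. This preserves residues, turns the values $1,2$ into $-2,-1$, and lowers larger values by 3.

Start with $b=\varphi$, and switch at an edge with $|b|\ge3$ as long as one exists. Each switch decreases $\sum_e\lfloor |b(e)|/3\rfloor$, so we reach $|b|\le2$.

For the second statement, choose $e\in\delta(r)$ with $|\beta(e)|$ largest. After at most one more switch at $e$, we have $b(e)=\beta(e)$. If $\beta$ vanishes on another edge at $r$, so does $b$, and conservation gives agreement on the third edge. Otherwise, with the edges directed away from $r$, we have $\beta=\pm(2,-1,-1)$; by symmetry take the plus sign. The other two values of $b$ lie in $\{-1,2\}$ and sum to $-2$, so both equal $-1$. ∎

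Taking $c$ to be a unit flow on $C$, these two lemmas show that every 3-edge-connected graph has a pair.

We next extend a pair from its values at one vertex. Extension statements of this kind are familiar (compare [3]). The additional point here is control of the type at a neighbouring vertex.

**Lemma 6.** *Let $r$ be a vertex of degree 3 in a 3-edge-connected graph $G$. Let $\beta,\gamma:\delta(r)\to\mathbb Z$ be conserved at $r$ and satisfy (1). Then $(\beta,\gamma)$ extends to a pair on $G$.*

*Moreover, suppose that $e=rs$ is heavy, that $s$ has degree 3, and that $i\in\{1,2,3\}$ is not the type of $\delta(r)$. Then the extension can be chosen so that $i$ is not the type of $\delta(s)$.*

*Proof.* We find a unit flow $c$ on an even set $C$ with $c=\gamma$ on $\delta(r)$. We also find a flow $\varphi$ that is *admissible*, meaning that $\varphi\equiv\beta$ on $\delta(r)$ and $\varphi\not\equiv0$ on every edge outside $C$. Lemma 5 turns any admissible flow into an extension $(b,c)$.

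For the second statement, we may negate $(\beta,\gamma)$ and so assume that $\beta(e)=2$ when $e$ is directed from $r$ to $s$. Direct the other two edges at $s$ away from $s$. If $c$ vanishes on them, then $\delta(s)$ has type 3. Otherwise one of them, $h$, has $c(h)=1$, and the type of $\delta(s)$ is the residue of $\varphi(h)$ in $\{0,1,2\}$.

*Case 1: $\gamma=0$.* Apply Lemma 4 with $H_0$ the single vertex $r$, and let $c$ be any unit flow on $C$. Three nonzero residues modulo 3 that sum to zero are equal. Hence $\varphi\equiv\beta$ on $\delta(r)$ after negating $\varphi$ if necessary. Then $\varphi+jc$ is admissible for every integer $j$.

In the second statement, $\delta(r)$ has type 3, so $i\in\{1,2\}$. Either $\delta(s)$ has type 3, or a suitable $j$ gives it type 0.

*Case 2: $\gamma\ne0$.* Exactly one edge $e=rs$ at $r$ has $\gamma(e)=0$, and only this edge can be heavy. Direct it from $r$ to $s$. Direct the other two edges $p,p'$ into $r$, naming them so that $\gamma(p)=1$ and $\gamma(p')=-1$.

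Since $G-e$ is 2-edge-connected, it has edge-disjoint paths $Q,Q'$ from $s$ to $r$, ending in $p,p'$ respectively. Direct them from $s$ to $r$. Let $z,z'$ be the flows sending one unit around the directed cycles $Q+e$ and $Q'+e$.

Apply Lemma 4 with $H_0=Q\cup Q'$; then $e\notin C$. Let $c$ be a unit flow on $C$ that equals $z-z'$ on $H_0$, so that $c=\gamma$ on $\delta(r)$. Both $\varphi(e)$ and $\beta(e)$ are nonzero modulo 3, so after negating $\varphi$ if necessary we have $\varphi(e)\equiv\beta(e)$. Add a multiple of $c$ so that also $\varphi(p)\equiv\beta(p)$. By conservation at $r$, the flow $\varphi$ is now admissible.

The flow
$$\eta=\beta(p)z+\beta(p')z'$$
equals $\beta$ on $\delta(r)$ and vanishes outside $C\cup\{e\}$. Therefore $\varphi^*=2\eta-\varphi$ is also admissible.

In the second statement, $h$ is the first edge of $Q$, and $\eta(h)=\beta(p)$ is the type $t$ of $\delta(r)$. Hence
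$$\varphi(h)+\varphi^*(h)=2t.$$
If both $\varphi$ and $\varphi^*$ gave $\delta(s)$ type $i$, then $i\in\{1,2\}$ and $2i\equiv2t$. This forces $i=t$, a contradiction. So one of the two flows gives the required extension. ∎

**Proposition 7.** *Every 3-edge-connected graph $G$ has a good pair.*

*Proof.* We use induction on $|V|$. If every 3-cut has the form $\delta(v)$, each edge lies in at most two 3-cuts, so every pair is good.

Otherwise choose a minimal set $X$ with $|\delta(X)|=3$ and $|X|,|V\setminus X|\ge2$. Obtain $G_1$ by identifying $X$ to one vertex, and $G_2$ by identifying $V\setminus X$ to one vertex $r$. Both graphs are 3-edge-connected. We claim that

> (∗) every 3-cut of $G$ is a cut of $G_1$ or has the form $\delta(x)$ with $x\in X$.

If $X$ is split into two nonempty parts $X_1,X_2$ with $m$ edges between them, then
$$6\le|\delta(X_1)|+|\delta(X_2)|=3+2m,$$
so $m\ge2$. The same holds for $V\setminus X$. Thus no 3-cut splits both sets. A 3-cut that does not split $X$ is a cut of $G_1$. One that splits $X$ has a side properly contained in $X$, and this side is a single vertex by minimality. This proves (∗).

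By induction, $G_1$ has a good pair. Use Lemma 6 to extend its values on $\delta(X)=\delta(r)$ to a pair on $G_2$, with the following choice. If $\delta(X)$ has a heavy edge $e$, let $s$ be its end in $X$, and choose $i\in\{1,2,3\}$ such that $e$ lies in no 3-cut of $G_1$ of type $i$. In particular, $i$ is not the type of $\delta(r)$. If $s$ has degree 3, we require that $i$ is not the type of $\delta(s)$.

The two pairs agree on $\delta(X)$, so they combine to a pair on $G$. We check that it is good, using (∗).

- A heavy edge with no end in $X$ lies in the same 3-cuts as in $G_1$, with the same types.
- A heavy edge with both ends in $X$ lies in at most two 3-cuts.
- The heavy edge of $\delta(X)$, if there is one, can gain only the 3-cut $\delta(s)$. It therefore still lies in no 3-cut of type $i$. ∎

Propositions 3 and 7 together prove Theorem B.
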